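\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\mC}{\mathbf C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\tfrac{d}{dt}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\rot}{rot}

\title{Nonlinear hypocoercivity in the Navier--Stokes equations\\ with viscosity in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forced Navier--Stokes equations on a torus are studied when viscosity acts in a single direction, so that infinitely many modes are undamped. In 2D, for the Kolmogorov force, the long-time behavior of all solutions with finite enstrophy is determined for every viscosity and every aspect ratio. A solution either converges exponentially to a steady state or its energy tends to infinity. Solutions of the second kind exist exactly when the inviscid period exceeds the viscous one. In 3D, spectral stability is shown to imply nonlinear stability for all steady flows that satisfy a twisting condition. For a helical flow this yields global smooth solutions at every Reynolds number, for an open set of initial data that contains arbitrarily large fields.
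\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the long-time behavior of incompressible flows in which viscosity acts along one coordinate axis only. On a torus of dimension two or three, with coordinates $(x,z)$, they are governed by
\begin{equation}\label{NS}
\begin{cases}
u_t=-(u\cdot\nabla)u-\nabla p+\nu\,\partial_z^2u+f\,, & t>0\,,\\
0=\diver u\,,
\end{cases}
\end{equation}
where $\nu>0$, the force $f$ is smooth and independent of time, and $z$ has period $2\pi$. Direction-dependent viscosities arise in geophysical fluid dynamics, see \cite{CDGG}. In \eqref{NS}, fields that do not depend on $z$ are not damped at all. Any decay of these infinitely many modes must come from convection, which couples them to damped ones. This is the situation addressed by the theory of \emph{hypocoercivity} \cite{Vi,DMS}.

Achleitner, Arnold and Mehrmann \cite{AAM} analyzed this mechanism for the Oseen-type model
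\begin{equation}\label{Oseen}
r_t=-(b\cdot\nabla)r-\nabla p+\nu\,\partial_z^2r\,,\qquad \diver r=0
\end{equation}
on the square 2D torus. They proved that the drift $b=(\sin z,0)$ makes all mean-free solutions decay exponentially. This drift is the \emph{Kolmogorov flow}, which solves \eqref{NS} with $f=\nu b$. But \eqref{Oseen} omits two terms of the equation for $r=u-b$, namely $(r\cdot\nabla)b$ and $(r\cdot\nabla)r$. We ask whether convection can replace the missing viscosity in the Navier--Stokes equations themselves.

In 2D we answer this question for the Kolmogorov force, with no restriction on the size of the data or on $\nu$ (Theorem~\ref{th:2D}). Let $L$ be the period in $x$.
\begin{itemize}
\item If $L<2\pi$, every solution converges exponentially to $b$, at a rate independent of the data.
\item If $L=2\pi$, every solution converges exponentially to a point in a plane of steady states.
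\item If $L>2\pi$, every solution either converges exponentially or has energy tending to infinity. The latter happens for an open set of data accumulating at $b$, and then the time average of the energy grows at least like $\sqrt t$.
\end{itemize}

The closest earlier results concern the full viscosity $\nu\Delta$. Meshalkin and Sinai \cite{MS} analyzed the linear stability of $b$, and Marchioro \cite{Ma} proved that $b$ attracts all solutions if $L\le2\pi$, see also \cite{CFT}. With full viscosity, all solutions stay bounded for every $L$. For \eqref{NS} in 2D, well-posedness is known \cite{LZZ}, and the stability of the state of rest has been studied for small data on the cylinder \cite{DWXZ} and on the plane \cite{PZhu}. The obstruction caused by the undamped modes on the torus is discussed in \cite{SYL}. Yang, Wu and Zhai \cite{YWZ} treat the linearization around the Kolmogorov flow with viscosity in $x$ instead of $z$, where it commutes with the transport.

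In 3D even the global existence of solutions is in question. Small data give global solutions when viscosity acts in two directions \cite{CDGG,Pa}. With one viscous direction, \eqref{NS} contains the 2D Euler equations, and to our knowledge the small data problem is open on $\R^3$ and on the torus. Known results use an additional source of decay, such as walls bounding the viscous direction \cite{PZhang} or a background magnetic field \cite{LWZ}.

We show that a steady flow can be such a source. Near any steady flow that \emph{twists} along the $z$-axis, spectral stability implies global existence and exponential decay in $H^s$, $s>5/2$ (Theorem~\ref{th:3D}). The helical flow $(\sin z,\cos z,0)$ meets these hypotheses for every $\nu>0$ if both horizontal periods are less than $2\pi$. Its basin of attraction even contains a neighborhood of every smooth mean-free planar flow, however large (Theorem~\ref{th:helix}). We are not aware of an earlier open set of data with global smooth solutions of \eqref{NS} on the 3D torus. The force is essential here, and the case $f=0$ is not settled by our results.

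The paper is organized as follows. In \S\ref{sec:lin} we study the linearization of \eqref{NS} around a twisting flow. In \S\ref{sec:2D} we construct a Lyapunov functional for the 2D problem and classify its solutions. The nonlinear 3D problem is treated in \S\ref{sec:3D}. Two technical proofs are given in the appendix.

\subsection*{Notation}

We write $\T_L=\R/L\Z$ and $\T=\T_{2\pi}$. Integrals over tori are averages. The norm and inner product of $L^2$ are $\|\cdot\|$ and $\ip\cdot\cdot$, and $\|\cdot\|_s$ is the norm of $H^s$. The space of divergence-free $L^2$ fields with mean zero is $\cH$, the Leray projector onto it is $\mathbb P$, and $\cH^s=\cH\cap H^s$. Data and forces are always taken in $\cH$. The operators $\partial_x^{-1}$ and $\Delta^{-1}$ act on functions with mean zero.

In mixed norms such as $L^p_xL^q_z$ the right-hand norm is taken first. In 2D we often use
\begin{equation}\label{mixed}
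\|g\|_{L^\infty_xL^2_z}\le\|g\|_{L^2_zL^\infty_x}\lesssim\|g\|+\|\partial_xg\|
\end{equation}
and the same inequality with $x$ and $z$ exchanged. The constants $c,C>0$ and those implied by $\lesssim$ do not depend on the solution. Constants in $\mathcal O(\cdot)$ as $t\to\infty$ may depend on it.

\section{Hypocoercivity for linearized anisotropic flows}\label{sec:lin}

In this section the domain is $\T_h\times\T$ with $\T_h=\T_{L_1}\times\T_{L_2}$, and vector fields are written as $u=(u_h,u_3)$. Let $b\in\cH$ be a smooth steady solution of \eqref{NS}. The linearized equation is
\begin{equation}\label{lin}
r_t=-\mC r\,,\qquad \mC r:=\mathbb P\big((b\cdot\nabla)r+(r\cdot\nabla)b\big)-\nu\,\partial_z^2r\,.
\end{equation}
Its pressure satisfies $\Delta p=-2\diver((r\cdot\nabla)b)$, so $\|\nabla p\|\lesssim\|r\|$. The usual energy estimates show that \eqref{lin} defines a $C_0$-semigroup $e^{-\mC t}$ on $\cH$, with
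\begin{equation}\label{lin-energy}
\|r(t)\|^2+\nu\int_0^t\|\partial_zr\|^2\,d\tau\le e^{Ct}\|r(0)\|^2\,.
\end{equation}
We call $\mC$ \emph{hypocoercive} if this semigroup decays exponentially in norm.

\begin{definition}\label{def:twist}
The field $b$ is \emph{twisting} if, for all $x\in\T_h$ and $\xi\in\R^2\setminus\{0\}$, the function $z\mapsto\xi\cdot b_h(x,z)$ is not constant on any interval.
\end{definition}

This holds, for example, under the bracket-type condition that the vectors $\partial_z^jb_h$, $j\ge1$, span $\R^2$ at every point.

For a twisting field, regularity in $z$ produces compactness in $x$. The next lemma is a version of the velocity averaging lemmas of kinetic theory \cite{GLPS,Ge}, with $z$ in the role of the velocity variable. It allows a term $\diver_xF$ that loses a full derivative, which will be needed for the nonlinearity. Let $[\,\cdot\,]_\tau$ denote the norm of $L^2(\R\times\T_h;H^\tau(\T))$.

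\begin{lemma}\label{lem:avg}
Let $b$ be twisting. For each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{avg}
[g]_0\le\delta\big([g]_1+[F_0]_{-1}\big)+C_\delta\big([F]_0+\|g\|_{L^2(\R;H^{-1})}\big)
\end{equation}
whenever the right-hand side is finite and $(\partial_t+b_h\cdot\nabla_x)g=\diver_xF+F_0$ on $\R\times\T_h\times\T$.
\end{lemma}

\begin{proof}
\underline{Step 1:} There is $C_0$ such that
\begin{equation}\label{ehr}
\|\varphi\|_{L^2}\le\delta\|\varphi\|_{H^1}+C_0\big\|\big(\lambda+\xi\cdot b_h(x,\cdot)\big)\varphi\big\|_{H^{-1}}
\end{equation}
for all $\varphi\in H^1(\T;\mathbb C)$, $\lambda\in\R$, $|\xi|=1$ and $x\in\T_h$. Otherwise there are sequences with $\|\varphi_j\|_{L^2}=1$, $\|\varphi_j\|_{H^1}\le1/\delta$ and $(\lambda_j+\xi_j\cdot b_h(x_j,\cdot))\varphi_j\to0$ in $H^{-1}$. Along a subsequence, $\varphi_j$ converges uniformly to some $\varphi\ne0$, and this forces $\lambda_j$ to be bounded. Passing to the limit along a further subsequence gives $(\lambda+\xi\cdot b_h(x,\cdot))\varphi=0$. Since $\varphi$ is continuous, this contradicts Definition~\ref{def:twist}.

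\smallskip\noindent
\underline{Step 2:} Choose finitely many smooth functions $\chi_j(x)$ with $\sum\chi_j^2=1$ and points $x_j$ such that $b^j:=b_h(x_j,\cdot)$ satisfies $|b^j-b_h|\le1/(2C_0)$ on the support of $\chi_j$. Then $g_j=\chi_jg$ solves
\[
(\partial_t+b^j\cdot\nabla_x)g_j=\diver_x\big(\chi_jF+(b^j-b_h)g_j\big)+F_j\,,
\]
where $F_j=\chi_jF_0-\nabla_x\chi_j\cdot F+g\diver_x(\chi_jb_h)$. Take the Fourier transform in $(t,x)$, with dual variables $(\tau,k)$. For $|k|\ge N$, divide by $|k|$ and apply \eqref{ehr} with $\lambda=\tau/|k|$ and $\xi=k/|k|$. If $P_N$ denotes the projection onto $|k|<N$, we obtain
\[
[g_j]_0\le\delta[g_j]_1+C_0[\chi_jF]_0+\tfrac12[g_j]_0+C_0N^{-1}[F_j]_{-1}+[P_Ng_j]_0\,.
\]
Separating high and low frequencies in $z$ gives $[P_Ng_j]_0\le\delta[g_j]_1+C_{N,\delta}\|g\|_{L^2(\R;H^{-1})}$. Now absorb $\frac12[g_j]_0$, take the $\ell^2$-norm in $j$, and use $\sum_j[g_j]_\tau^2=[g]_\tau^2$. For large $N$ this yields \eqref{avg} with $5\delta$ in place of $\delta$.
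\end{proof}

\begin{proposition}\label{prop:compact}
If $b$ is twisting, then $e^{-\mC t}$ is compact for all $t>0$. The spectrum of $\mC$ consists of eigenvalues of finite multiplicity, with finitely many in each left half plane. The exponential decay rate of the semigroup is the infimum of their real parts. In particular, $\mC$ is hypocoercive if and only if all eigenvalues have positive real part.
\end{proposition}

\begin{proof}
Let $r_j$ solve \eqref{lin} with $r_j(0)\rightharpoonup0$ in $\cH$, and fix a nonzero $\chi\in C_c^\infty(0,t)$. Apply Lemma~\ref{lem:avg} to the components of $g=\chi r_j$, with $F=0$ and
\[
F_0=\dot\chi r_j+\chi\big(\nu\partial_z^2r_j-b_3\partial_zr_j-(r_j\cdot\nabla)b-\nabla p_j\big)\,.
\]
By \eqref{lin-energy}, $[g]_1+[F_0]_{-1}$ is bounded. For each $\tau$ we have $r_j(\tau)\rightharpoonup0$, so $\|g\|_{L^2(\R;H^{-1})}\to0$ by dominated convergence. As $\delta$ is arbitrary, $[\chi r_j]_0\to0$. Since $\|r_j(t)\|\le e^{Ct}\|r_j(\tau)\|$ for $\tau\le t$, we get $\|r_j(t)\|\to0$. This proves compactness. The other statements hold for all compact semigroups, see \cite[\S V.3]{EN}.
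\end{proof}

\section{Anisotropic Navier--Stokes equations on the 2D torus}\label{sec:2D}

We now consider \eqref{NS} on $\T_L\times\T$ with $b=(\sin z,0)$ and $f=\nu b$. Other amplitudes of the force reduce to this one by scaling. With $u=(-\partial_z\psi,\partial_x\psi)$ and $\omega=\rot u=\Delta\psi$, the equation becomes
\begin{equation}\label{vort}
\omega_t+u\cdot\nabla\omega=\nu\,\partial_z^2\omega-\nu\cos z\,.
\end{equation}
Constants in this section depend only on $\nu$ and $L$.

\medskip\noindent
{\bf Analytic framework and well-posedness:}
Let $E=\|u\|^2$ be the energy and $Z=\|\omega\|^2$ the enstrophy. The following facts are essentially known, compare \cite{LZZ}. As we need the enstrophy balance as an identity, a proof is included in Appendix~\ref{app:wp}.

\begin{proposition}\label{prop:wp}
For each $u(0)\in\cH^1$ there is a unique solution $u\in C([0,\infty);\cH^1)$ with $\partial_z\omega\in L^2_{loc}([0,\infty);L^2)$. It is smooth if $u(0)$ is smooth, and $u(0)\mapsto u(t)$ is continuous in $\cH^1$. Moreover, $E$ and $Z$ are locally absolutely continuous, with
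\begin{equation}\label{balance}
\dot E=2\nu\ip bu-2\nu\|\partial_zu\|^2\,,\qquad \dot Z=2\nu\ip bu-2\nu\|\partial_z\omega\|^2\,.
\end{equation}
\end{proposition}

\noindent
{\bf Modal decomposition:}
We split the velocity according to its wave vectors $k=(k_1,k_2)$:
\[
u=(U(z),0)+(0,v(x))+q\,,\qquad U=A_1\sin z+A_2\cos z\,.
\]
Here $U$ contains the forced modes $k=(0,\pm1)$, and $v$ contains the undamped modes $k_2=0$. All modes of $q$ satisfy $k_2\ne0$ and $|k|^2\ge\min(4,1+4\pi^2/L^2)>1$. We set
\[
\eta=\rot q\,,\qquad \sigma=(1+\Delta^{-1})\eta\,,\qquad V=(1+\partial_x^{-2})v\,,\qquad W=\partial_xV\,.
\]
With $A=(A_1,A_2)$ and $e=(1,0)$, the relevant sizes are
\[
a=|A|\,,\qquad d=|A-e|\,,\qquad w=\|W\|\,,\qquad n=\|\eta\|\,.
\]
The forced modes drop out of $\omega+\psi$, so that $\omega+\psi=W(x)+\sigma$. Since $u\cdot\nabla\psi=0$, equation \eqref{vort} reads
\begin{equation}\label{weak}
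\ip{\omega_t}{\varphi}=\ip{(W+\sigma)u}{\nabla\varphi}+\nu\ip{\omega}{\partial_z^2\varphi}-\nu\ip{\cos z}{\varphi}
\end{equation}
for test functions $\varphi$. In particular, all elements of
\[
\mathcal S:=\big\{b+(0,v)\,:\,(1+\partial_x^{-2})v=0\big\}
\]
are steady states. This set is $\{b\}$ unless $L\in2\pi\N$, in which case $v$ ranges over the span of $\sin x$ and $\cos x$.

As in \cite{MS,Ma,CFT}, we use that the force cancels in the difference
\begin{equation}\label{X}
X:=E-Z=\sum_{k\ne0}\big(|k|^{-2}-1\big)|\hat\omega_k|^2\,.
\end{equation}
From \eqref{balance} and \eqref{X} we get
\begin{equation}\label{Xdot}
\dot X=2\nu\sum_kk_2^2\big(1-|k|^{-2}\big)|\hat\eta_k|^2\ge c\,n^2\,,\qquad |X|\lesssim w^2+n^2\,.
\end{equation}
The second bound holds because the nonzero values of $|1-|k|^{-2}|$ stay away from zero. Also, $2\ip bu=A_1$, so \eqref{balance} gives
\begin{equation}\label{input}
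\max(\dot E,\dot Z)\le\nu(A_1-a^2)\le\nu\min(\tfrac14,d)\,.
\end{equation}

With full viscosity, the analog of $\dot X$ controls all modes with $|k|>1$. Here it gives no control of $v$. Moreover, the shear $U$ that has to mix $v$ is itself an unknown and may be small, and no a priori bound on the solution is available when $L\ge2\pi$.

\medskip\noindent
{\bf Construction of a Lyapunov functional:}
We measure the size of the solution by a slowly varying weight $m(t)$, defined by
\[
\dot m=\tfrac\nu2(Z+2-m)\,,\qquad m(0)=Z(0)+1\,.
\]
By \eqref{input}, $y=m-Z-1$ satisfies $\dot y\ge-\frac\nu2y$, so $y\ge0$. Consequently,
\begin{equation}\label{m}
Z+1\le m\le 2+\sup_{[0,t]}Z\,,\qquad -\tfrac\nu2m\le\dot m\le\tfrac\nu2\,,\qquad \int_0^tm\le\int_0^t(Z+2)+\tfrac2\nu m(0)\,.
\end{equation}
In particular $a+w+n+\|v\|\lesssim\sqrt m$ and $\int_0^\infty m^{-1}dt=\infty$.

The damping of $v$ is detected by
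\[
G:=\ip{\omega}{U(z)V(x)}=\ip{\eta}{UV}\,,\qquad |G|\lesssim a\,w\,n\,.
\]
This is a nonlinear counterpart of the mixed terms used for linear equations in \cite{DMS,AAM}.

\begin{lemma}\label{lem:G}
For almost every $t$,
\begin{gather}
\|v_t\|+|\dot A+\nu(A-e)|\lesssim\sqrt m\,n\,,\label{vA}\\
\dot G\ge\tfrac14a^2w^2-d^2-Cmn^2\,.\label{Gdot}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|\sigma\|\le n$. By \eqref{mixed}, $\|q\|_{L^\infty_xL^2_z}\lesssim n$, and hence $u_1=U+q_1$ satisfies $\|u_1\|_{L^\infty_xL^2_z}\lesssim\sqrt m$.

Take $\varphi=\varphi(x)$ in \eqref{weak}. Since $u_1$ has mean zero in $z$, we get $-\ip{v_t}{\partial_x\varphi}=\ip{u_1\sigma}{\partial_x\varphi}$, which gives the bound on $v_t$. Next, write
\begin{equation}\label{flux}
(W+\sigma)u_2=vW+R\,,\qquad R=v\sigma+q_2W+q_2\sigma\,,\qquad\|R\|_{L^1}\lesssim\sqrt m\,n\,.
\end{equation}
The term $vW$ does not depend on $z$, so it does not contribute to \eqref{weak}. Taking $\varphi=\cos z$ and $\varphi=\sin z$ gives the bound on $A$.

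For \eqref{Gdot} we take $\varphi=UV$. This is justified by mollifying $V$, since locally in time $V\in L^\infty H^1$, $V_t\in L^\infty L^2$ and $u\in L^2L^\infty$. The force does not contribute because $V$ has mean zero. Using $\|U\|^2=a^2/2$, we find
\[
\dot G=\tfrac12a^2w^2+\ip{q_1W+u_1\sigma}{UW}+\ip{R}{V\partial_zU}-\nu G+\ip{\eta}{U_tV+UV_t}\,.
\]
Since $\|V\|_{L^\infty}\lesssim w$, the second, third and fourth terms are bounded by $C\,aw\sqrt m\,n$. By \eqref{vA}, the last term is bounded by
\[
Cnw(d+\sqrt m\,n)+Ca\sqrt m\,n^2\lesssim\sqrt m\,n\,d+mn^2\,.
\]
Young's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:Lyap}
For a sufficiently small $\delta=\delta(\nu,L)>0$, the functional
\[
\Phi:=X+\frac\delta m\Big(G-\frac2\nu\,d^2\Big)
\]
satisfies, along every solution,
\begin{equation}\label{Lyap}
\dot\Phi\ge c\Big(n^2+\frac{a^2w^2+d^2}{m}\Big)\qquad\text{and}\qquad\dot\Phi\ge c\,\frac{\min(|\Phi|,1)}{m}\,.
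\end{equation}
\end{proposition}

\begin{proof}
By \eqref{vA},
\begin{equation}\label{d2}
\ddt d^2\le-\tfrac32\nu d^2+Cmn^2\,.
\end{equation}
Together with \eqref{Gdot} and $|\dot m|\le\frac\nu2m$, this gives
\[
\frac d{dt}\frac{d^2}m\le-\nu\frac{d^2}m+Cn^2\,,\qquad\frac d{dt}\frac Gm\ge\frac{\frac18a^2w^2-d^2}m-Cn^2\,.
\]
For small $\delta$, the terms $C\delta n^2$ are absorbed by \eqref{Xdot}. This proves the first inequality.

Let $Q=n^2+a^2w^2+d^2$. Then $\dot\Phi\ge cQ/m$ and $|\Phi|\lesssim w^2+Q$. Since $a+d\ge1$, one of $a$ and $d$ is at least $1/2$, and so $\min(w^2,1)\le4Q$. Hence $\min(|\Phi|,1)\lesssim Q$, which proves the second inequality.
\end{proof}

\noindent
{\bf Long-time behavior of the full system:}
By \eqref{Lyap}, $\Phi$ either increases to $0$ or tends to infinity. This leads to the following classification. Let $v_<$ denote the part of $v$ with wave numbers $0<|k_1|<1$.

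\begin{theorem}\label{th:2D}
Let $\nu>0$ and $L>0$. There is $c=c(\nu,L)>0$ such that every solution with $u(0)\in\cH^1$ satisfies exactly one of the following alternatives.
\begin{enumerate}
\item[(I)] $\|u(t)\|\le\|\rot u(t)\|$ for all $t\ge0$, and there is $u_\infty\in\mathcal S$ with
\[
\|u(t)-u_\infty\|_1=\mathcal O(e^{-\mu t})\,,\qquad\mu=\frac c{1+\|u_\infty\|^2}\,.
\]
\item[(II)] $\|u(t)\|>\|\rot u(t)\|$ for some $t\ge0$, $\|v_<(t)\|\to\infty$ as $t\to\infty$, and for all large $t$
\[
c\sqrt t\le\frac1t\int_0^t\|u(\tau)\|^2\,d\tau\le\nu t\,.
\]
\end{enumerate}
If $L\le2\pi$, then (I) holds for all data. If $L>2\pi$, then the data leading to (II) form an open subset of $\cH^1$ which contains $b+\varepsilon\,(0,\sin(2\pi x/L))$ for all $\varepsilon\ne0$.
\end{theorem}

\begin{proof}
\underline{Case 1: $\Phi(t_0)>0$ for some $t_0$.}
Since $\int^\infty m^{-1}=\infty$, \eqref{Lyap} gives $\Phi\to\infty$, and $\dot\Phi\ge c/m$ for large $t$. We have $\Phi\le X+Cn$. Average this over $[t,t+1]$, and use \eqref{Xdot} and the monotonicity of $\Phi$ and $X$:
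\[
\Phi(t)\le X(t+1)+C\big(X(t+1)-X(0)\big)^{1/2}.
\]
Hence $X\to\infty$, and $\Phi(t)\le2X(t+1)$ for large $t$. The only positive terms in \eqref{X} come from $v_<$, so $\|v_<\|^2\ge X\to\infty$.

Put $I(t)=\int_0^tE$. As $Z\le E-X(0)$ and $E\to\infty$, \eqref{m} gives $\int_0^tm\le2I(t)$ for large $t$. By the Cauchy--Schwarz inequality, for large $t$,
\[
\Phi(t)\ge c\int_{t/2}^t\frac{d\tau}m\ge\frac{c\,t^2}{8I(t)}\,,\qquad\text{and so}\qquad I(3t)\ge\int_{2t}^{3t}X\ge\frac t2\,\Phi(t)\ge\frac{c\,t^3}{16\,I(3t)}\,.
\]
This is the lower bound in (II). The upper bound follows from \eqref{input}.

\smallskip\noindent
\underline{Case 2: $\Phi\le0$ for all $t$.}
By \eqref{Lyap}, $\Phi$ increases to $0$, and
\begin{equation}\label{tail}
\int_t^\infty\Big(n^2+\frac{a^2w^2+d^2}m\Big)d\tau\lesssim|\Phi(t)|\,.
\end{equation}
We first show that $m$ is bounded. Let $M(t)=\sup_{[0,t]}m$ and $J(t)=\int_0^td(\tau)\,m(\tau)^{-1/2}\,d\tau$. By \eqref{input} and \eqref{m}, $M\le2+Z(0)+\nu\sqrt M\,J$, so
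\begin{equation}\label{MJ}
\sqrt{M(t)}\le\sqrt{2+Z(0)}+\nu J(t)\,.
\end{equation}
By \eqref{tail}, $d/\sqrt m\in L^2(0,\infty)$. Therefore $J=o(\sqrt t)$ and $m=o(t)$. Now \eqref{Lyap} gives $\ddt|\Phi|\le-2|\Phi|/t$ for large $t$, so $\Phi=\mathcal O(t^{-2})$. Using \eqref{tail} again, we get $J(2t)-J(t)=\mathcal O(t^{-1/2})$. Summing over dyadic times shows that $J$ is bounded, and by \eqref{MJ} so is $m$.

Let $m_*$ be any number greater than $\limsup m$, and let $2\mu=c/m_*$ with $c$ from \eqref{Lyap}. Then $\Phi=\mathcal O(e^{-2\mu t})$. From \eqref{tail} and \eqref{d2} we obtain $d=\mathcal O(e^{-\mu t})$. In particular $a\to1$, and so
\begin{equation}\label{tail2}
\int_t^\infty(n^2+w^2)\,d\tau=\mathcal O(e^{-2\mu t})\,.
\end{equation}
By \eqref{vA} and \eqref{tail2}, $v$ has a limit $v_\infty$ in $L^2$, with $\|v-v_\infty\|=\mathcal O(e^{-\mu t})$. Since $w\in L^2(0,\infty)$, we have $(1+\partial_x^{-2})v_\infty=0$, that is, $u_\infty:=b+(0,v_\infty)\in\mathcal S$. Thus the modes of $u-u_\infty$ with $|k|\le1$ are $\mathcal O(e^{-\mu t})$.

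The function $X$ is nondecreasing, and $|X|\lesssim n^2+w^2$. So \eqref{tail2} implies that $X\le0$ for all $t$ and $X=\mathcal O(e^{-2\mu t})$. For the remaining modes, \eqref{X} gives
\[
\sum_{|k|>1}\big(1-|k|^{-2}\big)|\hat\omega_k|^2=-X+\sum_{0<|k|<1}\big(|k|^{-2}-1\big)|\hat\omega_k|^2=\mathcal O(e^{-2\mu t})\,.
\]
Hence $\|u-u_\infty\|_1=\mathcal O(e^{-\mu t})$. It follows that $m\to2+\|\rot u_\infty\|^2=2+\|u_\infty\|^2$. We may therefore take $m_*=3+\|u_\infty\|^2$, and (I) follows.

\smallskip
Finally, (II) holds if and only if $X(t)>0$ for some $t$. This is an open condition by Proposition~\ref{prop:wp}. By \eqref{X}, it never holds if $L\le2\pi$, and it holds at $t=0$ for the stated data if $L>2\pi$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(1)] Since $\ip bu=\ip{\partial_z\rot b}{\partial_z\omega}$, \eqref{balance} gives $\limsup_{t\to\infty}\frac1t\int_0^t\|\partial_z\omega\|^2\le\frac12$ for all solutions. So in case (II) the damped modes stay bounded in the mean, while energy accumulates in a large-scale jet perpendicular to the force. In particular, for $L>2\pi$ there is no bounded absorbing set, however large $\nu$ is.
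\item[(2)] On the square torus, the solution of \eqref{Oseen} with initial value $(0,\sin x)$ decays exponentially \cite{AAM}. For \eqref{NS} the same perturbation of $b$ is stationary. The omitted term $(r\cdot\nabla)b$ thus changes the long-time behavior.
\end{enumerate}
\end{remark}

For the 3D problem we also need convergence in higher norms. The proof is given in Appendix~\ref{app:high}.

\begin{lemma}\label{lem:high}
Let $L<2\pi$, and let $u=b+r$ be a smooth solution of \eqref{vort}. Then $\|r(t)\|_\ell$ decays exponentially for every $\ell\in\N$. Moreover, every smooth solution of
\begin{equation}\label{theta}
\theta_t+u\cdot\nabla\theta=\nu\,\partial_z^2\theta+r_2\sin z
\end{equation}
satisfies $\|\theta(t)\|_\ell=\mathcal O(e^{\delta t})$ for all $\ell\in\N$ and $\delta>0$.
\end{lemma}

\section{Anisotropic Navier--Stokes equations on the 3D torus}\label{sec:3D}

We return to the setting of \S\ref{sec:lin} and fix $s>5/2$.

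\subsection{Perturbations of a twisting steady flow}

\noindent
{\bf Analytic framework and local well-posedness:}
The perturbation $r=u-b$ of a smooth steady solution solves
\begin{equation}\label{pert}
r_t=-\mC r-\mathbb P\big((r\cdot\nabla)r\big)\,.
\end{equation}
The viscous term commutes with derivatives and has a good sign, so the local theory of the Euler equations applies without change \cite{KP}, \cite[Ch.~3]{MB}. For $r(0)\in\cH^s$ there is a unique maximal solution that is continuous in $\cH^s$. It can be continued as long as $\|r\|_s$ stays bounded, and it is smooth if the data are smooth.

With $\Lambda=(1-\Delta)^{1/2}$, we have
\begin{equation}\label{top}
(\partial_t+u\cdot\nabla-\nu\partial_z^2)\Lambda^sr=h\,,\qquad\|h\|\lesssim(1+\|r\|_s)\|r\|_s\,.
\end{equation}
Here $h=-[\Lambda^s,u\cdot\nabla]r-\Lambda^s((r\cdot\nabla)b+\nabla p)$. The bound on $h$ follows from the Kato--Ponce estimate $\|[\Lambda^s,u\cdot\nabla]r\|\lesssim\|\nabla u\|_{L^\infty}\|r\|_s+\|u\|_s\|\nabla r\|_{L^\infty}$ and from $-\Delta p=\operatorname{tr}(2\nabla b\nabla r+\nabla r\nabla r)$, since $H^{s-1}$ is an algebra. Hence, if $\|r(0)\|_s$ is small, the solution exists on $[0,1]$ and satisfies
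\begin{equation}\label{local}
\|r(t)\|_s^2+\int_\tau^t\|\partial_zr\|_s^2\lesssim\|r(\tau)\|_s^2\,,\qquad\|r(t)\|\lesssim\|r(0)\|\,,\qquad0\le\tau\le t\le1\,.
\end{equation}

\noindent
{\bf Contraction of high frequencies:}
The nonlinearity in \eqref{pert} loses a horizontal derivative, which the viscosity does not recover. So decay in $H^s$ does not follow from Duhamel's formula. We use instead a two-norm inequality of Doeblin--Fortet type.

\begin{lemma}\label{lem:DF}
Let $b$ be twisting. For every $\delta>0$ there are $\varepsilon,C>0$ such that solutions of \eqref{pert} with $\|r(0)\|_s\le\varepsilon$ satisfy
\[
\|r(1)\|_s\le\delta\|r(0)\|_s+C\|r(0)\|\,.
\]
\end{lemma}

\begin{proof}
Let $\rho=\|r(0)\|_s$, fix a nonzero $\chi\in C_c^\infty(0,1)$, and put $g=\chi\Lambda^sr$. By \eqref{top}, each component of $g$ solves the equation of Lemma~\ref{lem:avg}, with
\[
F=-g\,r_h\,,\qquad F_0=g\diver_xr_h-u_3\partial_zg+\nu\partial_z^2g+\chi h+\dot\chi\Lambda^sr\,.
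\]
By \eqref{local}, the embedding $H^s\subset W^{1,\infty}$ and interpolation,
\[
[g]_1+[F_0]_{-1}\lesssim\rho\,,\qquad[F]_0\lesssim\rho^2\,,\qquad\|g\|_{L^2(\R;H^{-1})}\lesssim\rho^{1-1/s}\|r(0)\|^{1/s}\,.
\]
Also $\|r(1)\|_s\lesssim[g]_0$ by \eqref{local}. Thus Lemma~\ref{lem:avg} gives, for any $\delta'>0$,
\[
\|r(1)\|_s\le C\delta'\rho+C_{\delta'}\big(\rho^2+\rho^{1-1/s}\|r(0)\|^{1/s}\big)\,.
\]
Choose first $\delta'$ and then $\varepsilon$ small, and apply Young's inequality.
\end{proof}

\begin{theorem}\label{th:3D}
Let $\nu>0$ and $s>5/2$, and let $b$ be a smooth twisting steady solution of \eqref{NS}.
\begin{enumerate}
\item[(1)] Suppose that all eigenvalues of $\mC$ have real part greater than some $\mu>0$. Then there are $\varepsilon,K>0$ such that each $u(0)\in\cH^s$ with $\|u(0)-b\|_s\le\varepsilon$ gives a global solution, and
\[
\|u(t)-b\|_s\le Ke^{-\mu t}\|u(0)-b\|_s\,,\qquad t\ge0\,.
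\]
\item[(2)] If $\mC$ has an eigenvalue with negative real part, then $b$ is unstable in $\cH^s$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we use
\begin{equation}\label{tame}
\|(r\cdot\nabla)r\|\lesssim\|r\|_s\|r\|\,.
\end{equation}

(1) By Proposition~\ref{prop:compact}, $\|e^{-\mC t}\|\lesssim e^{-\mu_1t}$ for some $\mu_1>\mu$. Suppose that $\|r\|_s\le\varepsilon_1$ on $[0,T]$, where $\varepsilon_1$ is small and independent of $T$. Duhamel's formula, \eqref{tame} and Gronwall's lemma give $\|r(t)\|\lesssim e^{-\mu t}\|r(0)\|$ on $[0,T]$. By Lemma~\ref{lem:DF} with $\delta=e^{-\mu}/2$, the numbers $y_j=e^{\mu j}\|r(j)\|_s$ satisfy
\[
y_{j+1}\le\tfrac12y_j+C\|r(0)\|\,,\qquad 0\le j\le T\,.
\]
With \eqref{local}, we obtain $\|r(t)\|_s\le Ke^{-\mu t}\|r(0)\|_s$ on $[0,T]$, where $K\ge1$ does not depend on $T$. For $\varepsilon=\varepsilon_1/(2K)$, the norm $\|r\|_s$ therefore never reaches $\varepsilon_1$. So the solution is global and the estimate holds for all $t$.

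(2) Choose $\gamma>0$ such that some eigenvalue has real part less than $-\gamma$ and none has real part $-\gamma$. Let $\Pi$ be the finite rank spectral projection for the eigenvalues with real part less than $-\gamma$. Suppose that $\|r(t)\|_s\le\varepsilon$ for all $t\ge0$, and put $N=\sup_te^{-\gamma t}\|r(t)\|$. Apply Duhamel's formula forward from $0$ to $(I-\Pi)r$, and backward from $\infty$ to $\Pi r$. By \eqref{tame},
\[
\sup_te^{-\gamma t}\|\Pi r\|\lesssim\varepsilon N\,,\qquad\sup_te^{-\gamma t}\|(I-\Pi)r\|\lesssim\|(I-\Pi)r(0)\|+\varepsilon N\,.
\]
For small $\varepsilon$ this implies $\|\Pi r(0)\|\le\|(I-\Pi)r(0)\|$. That inequality fails for all nonzero multiples of a smooth field that is close in $\cH$ to a unit vector in the range of $\Pi$.
\end{proof}

\subsection{The helical flow}

We apply Theorem~\ref{th:3D} to
\begin{equation}\label{helix}
b=(\sin z,\cos z,0)\,,\qquad f=\nu b\,.
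\end{equation}
In every horizontal direction this steady solution looks like a shifted Kolmogorov flow, so it is twisting.

\medskip\noindent
{\bf Modal decomposition:}
The next proof combines the classical Orr--Sommerfeld reduction with the linearized form of \eqref{Xdot}.

\begin{proposition}\label{prop:helix}
If $L_1,L_2<2\pi$, then the operator $\mC$ associated with \eqref{helix} is hypocoercive for every $\nu>0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:compact}, it suffices to exclude eigenvalues with $\operatorname{Re}\lambda\le0$. Since $b$ depends only on $z$, we may assume that the eigenfunction is $e^{ik\cdot x}\hat r(z)$. It is smooth by elliptic regularity in $z$.

If $k=0$, then $\hat r_3=0$ and $-\nu\hat r_h''=\lambda\hat r_h$. As $\hat r_h$ has mean zero, it vanishes.

If $k\ne0$, then $|k|>1$. Put $U_k=k\cdot b_h$, $\phi=\hat r_3$ and $\zeta=\phi''-|k|^2\phi$. Eliminating the pressure and using $U_k''=-U_k$ gives
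\begin{equation}\label{OS}
iU_k(\zeta+\phi)-\nu\zeta''=\lambda\zeta\,.
\end{equation}
The Fourier coefficients of $\zeta+\phi$ are $\gamma_j\zeta_j$, where $\gamma_j=1-(|k|^2+j^2)^{-1}>0$. Testing \eqref{OS} with $\zeta+\phi$ and taking real parts, we get
\[
\nu\sum_jj^2\gamma_j|\zeta_j|^2=\operatorname{Re}\lambda\sum_j\gamma_j|\zeta_j|^2\le0\,.
\]
So $\zeta$ is constant. Since $U_k$ is not constant, \eqref{OS} forces $\zeta=0$. Then $\hat r_3$ and the pressure vanish, and $iU_k\hat r_h-\nu\hat r_h''=\lambda\hat r_h$. Testing with $\hat r_h$ shows in the same way that $\hat r_h=0$.
\end{proof}

\noindent
{\bf Global solutions with large data:}
We call a field \emph{planar} if it is independent of $x_1$ or of $x_2$. It may have three nonzero components. The stability of large planar flows under 3D perturbations is classical for full viscosity \cite{PRST}. Here it follows by combining Theorems~\ref{th:2D} and~\ref{th:3D}.

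\begin{theorem}\label{th:helix}
Let $\nu>0$ and $s>5/2$, and let $b$ and $f$ be given by \eqref{helix}.
\begin{enumerate}
\item[(1)] Let $L_1,L_2<2\pi$. Then there are $\mu>0$ and an open set $\mathcal U\subset\cH^s$, containing all smooth planar fields in $\cH$, such that each $u(0)\in\mathcal U$ gives a global solution of \eqref{NS} with $\|u(t)-b\|_s=\mathcal O(e^{-\mu t})$. This solution is smooth if $u(0)$ is smooth.
\item[(2)] Let $\max(L_1,L_2)>2\pi$. Then there are smooth global solutions, starting arbitrarily close to $b$ in $\cH^s$, with $\|u(t)\|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The flow $b$ is invariant under a horizontal rotation by $\pi/2$ combined with a shift in $z$. So it suffices to consider planar data independent of $x_2$. For these, $(u_1,u_3)$ solves the problem of \S\ref{sec:2D} with $L=L_1$, and $\theta=u_2-\cos z$ solves \eqref{theta}. Hence smooth planar data give smooth global solutions, and (2) follows from Theorem~\ref{th:2D}.

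For (1), let $u^*=b+r$ be a smooth planar solution. By Lemma~\ref{lem:high}, $r_1$ and $r_3$ decay exponentially in every Sobolev norm, and $\|r\|_\ell=\mathcal O(e^{\delta t})$ for all $\ell$ and all $\delta>0$. Therefore
\[
(r\cdot\nabla)r=r_1\partial_{x_1}r+r_3\partial_zr
\]
decays exponentially in $L^2$. By \eqref{pert}, Proposition~\ref{prop:helix} and Duhamel's formula, so does $r$. Interpolation gives $\|r(t)\|_s\to0$.

Let $\mu$ and $\varepsilon$ be as in Theorem~\ref{th:3D}(1), and choose $T$ with $\|u^*(T)-b\|_s\le\varepsilon/2$. Estimate \eqref{top} holds on $[0,T]$ with the smooth solution $u^*$ in place of $b$. So if $\|u(0)-u^*(0)\|_s$ is small enough, then $u$ exists on $[0,T]$ and $\|u(T)-b\|_s\le\varepsilon$. From time $T$ on, Theorem~\ref{th:3D}(1) applies. We take $\mathcal U$ to be the union of these neighborhoods.
\end{proof}

\section{Conclusions}

A shear flow can replace missing viscosity in the nonlinear Navier--Stokes equations. In 2D, for the Kolmogorov force, it does so for all data if the inviscid period is shorter than the viscous one. If the inviscid period is longer, the same coupling drives unbounded growth. In 3D, a spectrally stable twisting flow compensates for two missing directions of viscosity and yields global smooth solutions.

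Three questions are left open. We have not determined the exact growth exponent in case (II) of Theorem~\ref{th:2D}, nor whether the data leading to this case are dense when $L>2\pi$. In 3D, the small data problem without force lies outside our method, since there is then no twisting steady flow.

\appendix
\section{Auxiliary results for the 2D problem}

\subsection{Proof of Proposition \ref{prop:wp}}\label{app:wp}

\emph{Existence.} Add $\varepsilon\partial_x^2u$ to the equation. The enstrophy balance bounds $\omega$ in $L^\infty L^2$ and $\partial_z\omega$ in $L^2L^2$, locally in time and uniformly in $\varepsilon$. The Aubin--Lions lemma gives a solution with these bounds. For smooth data, the maximum principle gives $\|\omega(t)\|_{L^\infty}\le\|\omega(0)\|_{L^\infty}+\nu t$, and smoothness follows as for the 2D Euler equations \cite[Ch.~3]{MB}.

\emph{Uniqueness.} Let $r$ be the difference between a second solution and $u$. Since $\partial_xr_1=-\partial_zr_2$, \eqref{mixed} gives
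\begin{align*}
|\ip{(r\cdot\nabla)u}{r}|&\le\big(\|r_1\|_{L^\infty_xL^2_z}\|\partial_xu\|_{L^2_xL^\infty_z}+\|r_2\|_{L^2_xL^\infty_z}\|\partial_zu\|_{L^\infty_xL^2_z}\big)\|r\|\\
&\lesssim\big(\|r\|+\|\partial_zr\|\big)\big(\|\omega\|+\|\partial_z\omega\|\big)\|r\|\,.
\end{align*}
Hence $\ddt\|r\|^2\lesssim(1+\|\omega\|^2+\|\partial_z\omega\|^2)\|r\|^2$. This proves uniqueness and continuous dependence in $L^2$.

\emph{Balance laws.} We have $\|u\|_{L^\infty}\lesssim\|\omega\|+\|\partial_z\omega\|$, so the energy identity is immediate. For the enstrophy, let a superscript $\varepsilon$ denote mollification in $x$. Then $\omega^\varepsilon$ solves \eqref{vort} with the same $u$ and the additional source
\[
\partial_xR_1+\partial_zR_2\,,\qquad R_j=u_j\omega^\varepsilon-(u_j\omega)^\varepsilon\,.
\]
By dominated convergence, $R_2\to0$ in $L^2_tL^2$. For almost every $(t,z)$, Friedrichs' commutator lemma shows that $\partial_xR_1\to0$ in $L^2_x$, with the bound $C\|\partial_xu_1\|_{L^\infty_x}\|\omega\|_{L^2_x}$. Since $\partial_xu_1=-\partial_zu_2$, \eqref{mixed} gives $\|\partial_xu_1\|_{L^2_zL^\infty_x}\lesssim\|\partial_z\omega\|$. Thus $\partial_xR_1\to0$ in $L^2_tL^1_zL^2_x$, while $\omega^\varepsilon$ is bounded in $L^2_tL^\infty_zL^2_x$. Testing with $\omega^\varepsilon$ and letting $\varepsilon\to0$ proves the identity for $Z$. Together with weak continuity, it gives $u\in C([0,\infty);\cH^1)$.

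\emph{Continuous dependence in $\cH^1$.} Let the data converge in $\cH^1$. Then the solutions converge in $C([0,t];L^2)$, so by \eqref{balance} the sum $Z(t)+2\nu\int_0^t\|\partial_z\omega\|^2$ converges to its value for the limit solution. Both terms are weakly lower semicontinuous, so each of them converges. Hence $u(t)$ converges in $\cH^1$.\qed

\subsection{Proof of Lemma \ref{lem:high}}\label{app:high}

The function $\zeta=\rot r$ solves
\begin{equation}\label{zeta}
\zeta_t+u\cdot\nabla\zeta=\nu\,\partial_z^2\zeta-r_2\sin z\,.
\end{equation}
By Theorem~\ref{th:2D}, $\|\zeta\|$ decays exponentially. By the energy estimate for \eqref{zeta}, so does $\int_t^{t+1}\|\partial_z\zeta\|^2$.

\smallskip\noindent
\underline{Step 1: $\nabla r\in L^1(0,\infty;L^\infty)$.}
Differentiating \eqref{zeta} in $x$ gives
\[
(\partial_t+u\cdot\nabla-\nu\partial_z^2)\partial_x\zeta=-\partial_xr_1\,\partial_x\zeta-\partial_xr_2\,(\partial_z\zeta+\sin z)\,.
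\]
We have $\|\partial_xr_1\|_{L^2_zL^\infty_x}\lesssim\|\partial_z\zeta\|$ and $\|\partial_xr_2\|_{L^2_zL^\infty_x}\lesssim\|\partial_x\zeta\|$. Test with $\partial_x\zeta$, and bound this factor in $L^\infty_zL^2_x$ in the two cubic terms. This yields
\[
\ddt\|\partial_x\zeta\|^2+\nu\|\partial_x\partial_z\zeta\|^2\lesssim\big(\|\partial_z\zeta\|+\|\partial_z\zeta\|^2\big)\|\partial_x\zeta\|^2+\|\zeta\|\,\|\partial_x\zeta\|\,.
\]
The coefficients are integrable in time. So $\|\partial_x\zeta\|$ is bounded and $\partial_x\partial_z\zeta\in L^2(0,\infty;L^2)$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\|\nabla r\|_{L^\infty}\lesssim\sum_k|\hat\zeta_k|\lesssim\|\zeta\|^{1/3}\big(\|\zeta\|_1+\|\partial_x\partial_z\zeta\|\big)^{2/3},
\]
and the right-hand side is integrable.

\smallskip\noindent
\underline{Step 2: Subexponential growth.}
For $\ell\in\N$ and $0<\delta<1$ we use the equivalent norm
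\[
\|g\|_*^2=\sum_{i+j\le\ell}\delta^{2j}\|\partial_x^i\partial_z^jg\|^2
\]
on $H^\ell$. The commutator of $\partial_x^i\partial_z^j$ with $b\cdot\nabla=\sin z\,\partial_x$ involves only the derivatives $\partial_x^{i+1}\partial_z^{j'}$ with $j'<j$. It therefore contributes at most $C_\ell\,\delta\|g\|_*$ to $\ddt\|g\|_*$, with $C_\ell$ independent of $\delta$.

For $g=\zeta$, the commutators with $r\cdot\nabla$ are bounded by $C\|\nabla r\|_{L^\infty}\|\zeta\|_\ell$, by the Gagliardo--Nirenberg inequalities. The source in \eqref{zeta} is bounded in $H^\ell$ by $C\|\zeta\|_{\ell-1}$. Interpolating this last norm, we get
\[
\ddt\|\zeta\|_*\le\big((C_\ell+1)\delta+C_{\ell,\delta}\|\nabla r\|_{L^\infty}\big)\|\zeta\|_*+C_{\ell,\delta}\|\zeta\|\,.
\]
By Step 1, $\|\zeta\|_\ell$ grows more slowly than any exponential, for every $\ell$. Interpolation with the exponential decay of $\|\zeta\|$ proves the first claim.

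For $g=\theta$, the same computation applied to \eqref{theta} gives
\[
\ddt\|\theta\|_*\le\big(C_\ell\,\delta+C_{\ell,\delta}\|r\|_{C^\ell}\big)\|\theta\|_*+C_{\ell,\delta}\|r\|_\ell\,.
\]
The norms of $r$ decay exponentially and $\delta$ is arbitrary, so the second claim follows.\qed

\end{document}
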